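# Decidable Learning Beyond Finite Aspects: A Subquadratic Meta-theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exact learning of expressions from examples under grammar restrictions. Krogmeier and Madhusudan proved that learning is decidable for every language whose expressions can be evaluated, over each fixed structure, with finitely many states. We extend their meta-theorem to evaluators that also add, multiply, and compare unbounded integers, with comparisons confined to designated operators that pass no numbers upward. Learning remains decidable when the compared integers grow subquadratically in the size of the expression. The threshold is exact: sublinear growth characterizes the finite-aspect checkable languages, and quadratic growth already admits undecidability. The proof rests on a structure theorem: a polynomial recursion over trees whose integer output is subquadratic computes a sum of transition weights of a tree automaton.

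## 1 Introduction

An instance of *exact learning* for a symbolic language consists of finitely many labeled structures and a regular tree grammar. A decision procedure must find an expression of the grammar that fits every label, or report that none does. The second task is the difficult one, because the grammar may generate infinitely many expressions.

***Learning with Finite Aspects.*** Krogmeier and Madhusudan [2023] reduce this problem to programming. Their meta-theorem gives decidable learning for any language with an evaluator in Facet, a language of programs that walk up and down a syntax tree using finitely many states, called *aspects*, per structure. Such evaluators compile to tree automata. The theorem therefore applies only when the expressions consistent with an example form a regular set.

***Learning with Arithmetic.*** Regularity fails as soon as a language can compare two sums. Hu et al. [2020] proved decidability for one such language, conditional linear integer arithmetic, using semilinear sets. Their argument relies on the particular operators of that language, and covers neither multiplication nor two-way evaluation.

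***Contributions.*** We prove a meta-theorem that contains both decidability results. We extend Facet to a language $\mathrm{Facet}_{\mathbb Z}$ with integer-valued clauses, addition, multiplication, and Presburger comparisons. Comparisons occur at *barrier* symbols, which exchange only truth values with their parents, as an atom $\tau\le\tau'$ does in logic. The size of the compared integers on expressions of size $n$ then governs learning:

- Growth $o(n)$ gives exactly the finite-aspect checkable languages (Corollary 1).
- Growth $o(n^2)$ gives decidable learning (Theorem 1), for a strictly larger class.
- Growth $O(n^2)$ permits undecidable learning (Theorem 5).

Intermediate values may be arbitrarily large. We apply the theorem to logic with counting terms (Theorem 2) and to programs built from arbitrary polynomial components (Theorem 4). These are decidability results, and we claim no complexity bound for the new procedures.

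***Meta-theorem.*** The main obstacle is multiplication, which does not preserve semilinearity. We show that a subquadratic evaluator makes no essential use of it. Suppose we swap $m$ disjoint parts of a tree for parts that behave identically modulo $9$. The alternating sum of the $2^m$ resulting outputs turns out to be divisible by $3^m$, so it vanishes when the outputs are small. This makes the output behave like a polynomial of finite degree, and a pumping argument lowers the degree to one. Parikh's theorem then applies.

***Organization.*** Section 2 works through a motivating problem, and Section 3 fixes background. Section 4 defines $\mathrm{Facet}_{\mathbb Z}$ and derives the meta-theorem from a lemma proved in Section 5. Section 6 treats polynomial components, and Section 7 gives the undecidability results. Sections 8 and 9 discuss related work and conclude.

## 2 Motivating Problem: Learning Formulas with Counting

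### 2.1 Separating Structures with Counting Formulas

Fix finitely many variables, relation symbols $R$, and weight symbols $w$. A *weighted structure* $M$ has a finite domain, interprets each $R$ as a relation and each $w$ as an integer-valued function, and assigns elements to the variables. Counting formulas and terms are given by

$$\varphi ::= R(\bar x)\mid\neg\varphi\mid\varphi\wedge\varphi\mid\exists x.\varphi\mid\tau\le\tau$$

$$\tau ::= 1\mid w(\bar x)\mid \#x.\varphi\mid\tau+\tau\mid\tau-\tau\mid\mathrm{ite}(\varphi,\tau,\tau).$$

Here $\#x.\varphi$ counts the values of $x$ that satisfy $\varphi$, and $\mathrm{ite}$ is the conditional.

**Problem** (Counting Logic Separation). Given finite sets of positive and negative weighted structures and a grammar $\mathcal G$, find $\varphi\in L(\mathcal G)$ that holds in every positive and no negative structure, or report that there is none.

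No tree automaton evaluates this logic, even over a single structure. Write $\underline i$ for a sum of $i$ ones. A deterministic bottom-up automaton reaches the same state on some $\underline i$ and $\underline j$ with $i<j$. If it accepts $\underline i\le\underline i$, it also accepts $\underline j\le\underline i$.

### 2.2 A Program for Evaluating Counting Formulas

The natural evaluator has a Boolean clause and an integer clause. Each takes an assignment $\gamma$ and a pointer $n$ into the syntax tree.

```
Holds(M, γ, n) = match n.l with
   R(x̄) → γ(x̄) ∈ R^M
   ¬    → not Holds(M, γ, n.c1)
   ∧    → Holds(M, γ, n.c1) and Holds(M, γ, n.c2)
   ∃x   → any (λa. Holds(M, γ[x↦a], n.c1)) M
   ≤    → Val(M, γ, n.c1) ≤ Val(M, γ, n.c2)

Val(M, γ, n) = match n.l with
   1    → 1
   w(x̄) → w^M(γ(x̄))
   #x   → sum (λa. if Holds(M, γ[x↦a], n.c1) then 1 else 0) M
   ±    → Val(M, γ, n.c1) ± Val(M, γ, n.c2)
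   ite  → if Holds(M, γ, n.c1) then Val(M, γ, n.c2) else Val(M, γ, n.c3)
```

Two features matter. Integers are compared only at $\le$, which passes no integer to its parent. And the integers are small: if $W$ bounds the domain size and the absolute values of the weights, induction gives $|\mathrm{Val}|\le W|\tau|$ on a term $\tau$, whatever the calls to `Holds` return. Our theme is that such features suffice:

> *Evaluation that compares only subquadratic integers $\implies$ decidable learning*

## 3 Preliminaries

### 3.1 Languages and Learning

Trees are finite terms over a finite ranked alphabet, and $|t|$ is the number of nodes of $t$. A *language* consists of a set $\mathcal L$ of trees, a class of finitely represented structures, and a semantics that gives each expression a value in each structure. An *example* $X$ is a structure together with a desired value. An expression is *consistent* with $X$ if it takes that value there.

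A language has *decidable learning* if some algorithm, given finitely many examples and a regular tree grammar $\mathcal G$ with $L(\mathcal G)\subseteq\mathcal L$, returns a member of $L(\mathcal G)$ consistent with all examples or correctly reports that none exists. It is *finite-aspect checkable* (FAC) if from each example one can compute a tree automaton accepting exactly the consistent expressions.

### 3.2 Tree Automata and Arithmetic

We use three classical facts.

1. Sets of trees definable in monadic second-order logic (MSO) are effectively regular, and conversely [Thatcher and Wright 1968].
2. For a regular set of trees, the set of vectors that count the occurrences of each symbol is effectively Presburger-definable. This is the theorem of Parikh [1966], applied to prefix notation.
3. Presburger arithmetic, the theory of $(\mathbb Z,+,<)$, is decidable.

A *counting automaton* is a nondeterministic tree automaton with an integer weight on each transition and exactly one accepting run on every tree. The last condition is decidable by Fact 1. The automaton maps a tree to the sum of the weights in its accepting run, and we call the resulting function *additive*. A function is *finite-state* if it is computed by a deterministic bottom-up automaton with an integer output on each state.

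The *growth* of a function $f$ from trees to $\mathbb Z$ is $\mathrm{gr}_f(n)=\max\{|f(t)|:|t|\le n\}$.

## 4 Meta-Theorem for Learning with Arithmetic

### 4.1 Syntax and Semantics of $\mathrm{Facet}_{\mathbb Z}$

*Syntax.* A program designates some symbols as *barriers*. It runs on $\mathit{top}(e)$, where $\mathit{top}$ is a fresh unary barrier. Once an example is fixed, we can evaluate all lookups in the structure and unfold `any`, `all`, and `sum`. We therefore define a program to be a computable map from examples to *tables*.

A table has finitely many Boolean aspects $\sigma$, one of which is the *start* aspect, and finitely many numeric aspects $\nu$. For every symbol, it gives each Boolean aspect a body $b$ and each numeric aspect a body $z$:

$$b ::= \mathsf{True}\mid\mathsf{False}\mid\mathsf{not}\ b\mid b\ \mathsf{and}\ b\mid b\ \mathsf{or}\ b\mid\sigma@\mathit{dir}\mid\psi(\nu_1,\dots,\nu_k)$$

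$$z ::= c\mid z+z\mid z\times z\mid\nu@\mathit{dir}\mid\mathsf{if}\ \sigma\ \mathsf{then}\ z\ \mathsf{else}\ z.$$

Here $c\in\mathbb Z$, and $\mathit{dir}$ selects the parent, the current node, or a child. An aspect without a direction refers to the current node. In a *comparison* $\psi(\nu_1,\dots,\nu_k)$, the formula $\psi$ is any Presburger formula. Comparisons occur only in bodies for barrier symbols. Compound conditions and arguments, as in Section 2, abbreviate auxiliary aspects. Omitted bodies are $\mathsf{False}$ or $0$.

*Semantics.* Initially, every aspect at every node has the undefined value $\bot$. In each round, all bodies are evaluated using the values of the previous round, as follows.

- Connectives follow strong Kleene logic. For example, $\mathsf{True}\ \mathsf{or}\ \bot$ is $\mathsf{True}$, and $\mathsf{not}\ \bot$ is $\bot$.
- Sums, products, and comparisons are defined when all their arguments are. A conditional is defined when its condition and the selected branch are.
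- A call to a missing node returns $\bot$. So does a *numeric* call, in either direction, along the edge between a barrier node and its parent.

A defined value never changes, so the rounds stabilize. Their limit is the *run*, and the table *accepts* $e$ if the start aspect is true at $\mathit{top}$. A program is an *evaluator* for a language if, for every example $X$ and every $e\in\mathcal L$, its table for $X$ accepts $e$ exactly when $e$ is consistent with $X$.

A Facet evaluator with finite aspects unfolds to tables with no numeric aspects and no negation. It succeeds when it has a finite derivation, that is, when its initial aspect becomes true in some round. It is thus an evaluator in our sense.

### 4.2 A Class of Languages with Decidable Learning

We measure integers without regard to how comparisons turn out. An *oracle* for a tree assigns a truth value to each comparison at each node. The *run under the oracle* is defined as above, except that a comparison with defined arguments returns the oracle's answer. A comparison is *active* at a node if all its arguments are defined there in the limit. The values of those arguments are the *compared numbers*.

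**Definition** (Bounded Evaluator). Let $g$ be a positive nondecreasing function. An evaluator is *$g$-bounded* if there is a computable integer function $c$ such that, for every example $X$, every $e\in\mathcal L$, and every oracle, all compared numbers have absolute value at most $c(X)\,g(|e|)$. It is *subquadratic* if it is $g$-bounded for some $g(n)=o(n^2)$.

### 4.3 Meta-Theorem

We first isolate the numeric part of a table. A *polynomial scheme* over a ranked alphabet $\Theta$ consists of:

- finitely many numeric aspects, one of them distinguished;
- for each aspect and symbol, a body built from integers, $+$, $\times$, and calls $\nu@\mathit{dir}$;
- a regular set of trees, its *domain*, given by a deterministic bottom-up automaton.

Schemes have no barriers. On each tree of the domain, we require that no call targets a missing node, and that the graph of calls between pairs (node, aspect) is acyclic. The scheme computes the value of the distinguished aspect at the root on its domain, and $0$ elsewhere.

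**Lemma 1** (Additivity). *Let $f$ be computed by a polynomial scheme. If $\mathrm{gr}_f(n)=o(n^2)$, then $f$ is additive. If $\mathrm{gr}_f(n)=o(n)$, then $f$ is finite-state. In each case, an automaton of that kind for $f$ is computable from the scheme and an integer $c$ with $\mathrm{gr}_f(n)\le cn^2$ for all $n$.*

Section 5 proves the lemma.

**Theorem 1** (Subquadratic Meta-Theorem). *Every language with a subquadratic $\mathrm{Facet}_{\mathbb Z}$ evaluator has decidable learning. When a solution exists, a smallest one can be computed.*

A Facet evaluator compares no numbers, so it is subquadratic. Theorem 1 of Krogmeier and Madhusudan [2023] is this special case.

*Proof.* Fix examples and a grammar $\mathcal G$. Take the disjoint union of the tables of the examples, and add a start aspect that conjoins the old ones. We must decide whether this table accepts some $e\in L(\mathcal G)$. Let $H(n)$ be the largest absolute value of a compared number, over all $e\in L(\mathcal G)$ with $|e|\le n$ and all oracles, or $0$ if there is none. Then $H(n)=o(n^2)$. Since $g$ is fixed, we can compute $c$ with $H(n)\le cn^2$.

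*Step 1: truthful oracles.* Call an oracle *truthful* if, in the run under it, it answers every active comparison correctly. That run then equals the actual run, by induction on rounds. Indeed, arguments that are defined in some round already have their final values, so the oracle's answer is correct in that round. Moreover, every tree has a truthful oracle. Record the outcomes of the active comparisons in the actual run, answer the others arbitrarily, and apply the same induction.

*Step 2: annotation.* The *control* of a run records, at each node, the value of every Boolean aspect and the set of defined numeric aspects. Under an oracle, the control does not depend on the integer values. It is the least fixed point of the finite-valued monotone system obtained by identifying all integers. MSO can express that a labeling is a fixed point and lies below every other fixed point.

Let $\mathcal R$ be the set of trees $\mathit{top}(e)$ with $e\in L(\mathcal G)$, annotated with an oracle and the resulting control, in which the start aspect is true at the root. By Fact 1, $\mathcal R$ is effectively regular. By Step 1, the instance has a solution exactly when some tree of $\mathcal R$ carries a truthful oracle.

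*Step 3: blocks.* Let $\mathcal A$ be a complete deterministic bottom-up automaton for $\mathcal R$. Let $S$ be the set of states that it reaches at barrier nodes of trees in $\mathcal R$. We can compute $S$. For each $s\in S$ we can also compute a barrier-rooted tree $t_s$ with state $s$ and a possibly empty context $x_s$ with $x_s[t_s]\in\mathcal R$.

A *block* is a tree whose root has an annotated barrier symbol, and whose other nodes either have annotated non-barrier symbols or are leaves labeled by states in $S$. Running $\mathcal A$ from those leaves gives the block a state. Cutting the edges above barrier nodes divides any tree of $\mathcal R$ into blocks.

Conversely, let $\beta$ be any block with state $s\in S$. Replace each state leaf $s'$ by $t_{s'}$ and plug the result into $x_s$. This yields a tree $\hat\beta\in\mathcal R$ that has $\beta$ as a block. Moreover, $|\hat\beta|\le\kappa|\beta|$ for a computable integer $\kappa$.

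Define polynomial bodies over the alphabet of blocks. A numeric aspect marked as defined keeps its body, with each conditional resolved by the annotation. All other aspects, and conditionals with an undefined condition, become $0$.

In a tree of $\mathcal R$, the resolved body of a defined aspect calls only aspects that lie in the same block and were defined in an earlier round. Applied to $\hat\beta$, this shows that on every block with state in $S$ the calls are acyclic and target existing nodes. The equations of such a block thus have a unique solution, which gives the defined numeric values in *every* tree of $\mathcal R$ containing the block. Truthfulness is therefore a property of each block separately.

For $s\in S$ and a numeric aspect $\nu$, let $f_{s,\nu}(\beta)$ be the value of $\nu$ at the root when $\beta$ is a block with state $s$ and $\nu$ is an argument of a comparison active at its root. Set $f_{s,\nu}=0$ on all other trees. The stated condition is regular, so a polynomial scheme computes $f_{s,\nu}$. The trees $\hat\beta$ show that

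$$\mathrm{gr}_{f_{s,\nu}}(n)\le H(\kappa n),$$

which is $o(n^2)$ and at most $c\kappa^2n^2$. By Lemma 1 we can compute a counting automaton for each $f_{s,\nu}$.

*Step 4: saturation.* Given $S'\subseteq S$ and $s\in S$, we can decide whether there is a truthful block with state $s$ and all state leaves in $S'$. For each possible root label, take the regular set of blocks with that label, that state, and such leaves. Label these blocks further with the transitions of the accepting runs of the automata for all $f_{s,\nu}$. Each $f_{s,\nu}$ is now a linear function of the symbol counts. Truthfulness is then a Presburger condition on the counts, and Facts 2 and 3 apply.

Start from $S'=\emptyset$, and add states $s$ that pass this test until no more can be added. By induction, the final set consists of the states of exactly those barrier-rooted trees that are assembled from truthful blocks with states in $S$. It contains an accepting state if and only if some tree of $\mathcal R$ is truthful. In that case, running the table on the members of $L(\mathcal G)$ in order of size finds a smallest solution. ∎

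The procedure is uniform in the alphabet, the tables, and $c$, and it needs the growth bound only on $L(\mathcal G)$. The proof also locates the finite-aspect class within ours.

**Corollary 1.** *A language with a regular set of expressions is FAC if and only if it has a $g$-bounded evaluator for some $g(n)=o(n)$.*

*Proof.* A tree automaton, read top-down, is a table without numeric aspects. For the converse, apply Steps 1–3 to one example and a grammar for $\mathcal L$. By Lemma 1, each $f_{s,\nu}$ is effectively finite-state, so the truthful blocks form an effectively regular set. Hence the truthful trees of $\mathcal R$ are effectively MSO-definable. Erasing $\mathit{top}$ and the annotations gives an automaton for the consistent expressions. ∎

*Remark on Complexity.* The algorithm of Lemma 1 searches through candidate automata, and we give no bound on its running time. For Facet evaluators, the exponential-time procedure of Krogmeier and Madhusudan [2023] remains the one to use.

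### 4.4 Decidable Learning for Counting Logic

**Theorem 2.** *Counting logic is not FAC, but its separation problem is decidable. So is learning counting terms when each example imposes a Presburger condition on the value of the term.*

*Proof.* Section 2.1 proves the first claim. The program of Section 2.2, with barrier $\le$, is an evaluator by induction on expressions. For terms, we test the given condition at $\mathit{top}$. The bound $W|\tau|$ holds under every oracle, so Theorem 1 applies. ∎

With one-element structures, and nullary weights for inputs and constants, this recovers the decidability theorem of Hu et al. [2020].

## 5 Growth of Polynomial Schemes

We prove Lemma 1 using finite differences on trees. Fix $\Theta$, and let $r\ge1$ bound its arities.

### 5.1 Differences on Trees

A *piece* is a tree, or a context with exactly one hole and at least one $\Theta$-node. Its size counts $\Theta$-nodes. A *factor* is an occurrence of a piece inside another. Equivalently, it is a nonempty connected set of $\Theta$-nodes with at most one edge leaving it downward. We write $xy$ for the composition of contexts.

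A *congruence* is an equivalence $\equiv$ on pieces that has finitely many classes, never relates a tree to a context, and has the property that replacing a factor by an equivalent piece yields an equivalent piece.

An *$m$-cube* for $\equiv$ is a tree $C$ with $m$ disjoint marked factors, its *slots*, together with two equivalent fillings $u_i\equiv v_i$ for each slot. Nodes outside the slots are *free*, and the $2^m$ filled trees are its *corners*. We identify the cube with the formal sum

$$C[u_1-v_1,\dots,u_m-v_m]=\sum_{\varepsilon\in\{0,1\}^m}(-1)^{m-\sum_i\varepsilon_i}\,C_\varepsilon,$$

where $C_\varepsilon$ uses $u_i$ if $\varepsilon_i=1$ and $v_i$ otherwise. A $0$-cube is a tree.

Functions on trees extend linearly to formal sums. A function has *order at most $d$* if, for some congruence, it vanishes on all $(d+1)$-cubes. It then vanishes on all cubes of higher dimension, since an $(m+1)$-cube is a difference of two $m$-cubes.

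**Lemma 2** (Small Cubes). *From a bound $K$ on the number of classes of a congruence, one can compute $\Lambda$ with the following property. Call a $k$-cube small if its corners have size at most $\Lambda(k+1)$. Then every $m$-cube is an integer combination of small cubes of dimension at least $m$.*

*Proof.* Fix a representative of least size in each class, and write $\bar u$ for the representative of $u$. The subterms along a downward path in $\bar u$ are pairwise inequivalent, since otherwise we could replace one by a lower one. Hence $|\bar u|\le\rho:=(r+1)^K$. Put $\ell=1+r\rho$ and $\Lambda=3\ell$. Call a slot *short* if both fillings have size at most $\ell$.

Visit the nodes of a piece $u$ in post-order, each time replacing the subterm at the visited node by its representative. At that moment, the children of the subterm are representatives or the hole, so its size is at most $\ell$. The total size never increases, and the process ends at $\bar u$. Telescoping gives:

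> (A) The difference $u-\bar u$ is a sum of $|u|$ terms $D[p-q]$, each with one short slot and fewer than $|u|$ free nodes.

Since $u_i-v_i=(u_i-\bar u_i)-(v_i-\bar v_i)$, every $m$-cube is an integer combination of $m$-cubes with short slots.

Take such a cube, with $n$ free nodes. Contract each slot to a vertex, and let $Z$ be the closure of these vertices under least common ancestors. Then $|Z|\le2m$, and removing $Z$ leaves at most $1+2mr$ components. Each component is a factor, since two downward edges into $Z$ would put the least common ancestor of their endpoints inside the component.

If we replace every component by its representative, the corners have size at most

$$m\ell+2m+(1+2mr)\rho\le\Lambda(m+1).$$

Applying (A) to the components in turn therefore gives:

> (B) An $m$-cube with short slots and $n$ free nodes is the sum of one small $m$-cube and at most $n$ cubes of dimension $m+1$, each with short slots and fewer than $n$ free nodes.

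The lemma follows by induction on $n$, for all $m$ simultaneously. ∎

### 5.2 Divisibility of Differences

**Lemma 3** (Divisibility). *Let $f$ be computed by a polynomial scheme. There is a congruence such that $3^m$ divides the value of $f$ on every $m$-cube. A bound on its number of classes is computable from the scheme.*

*Proof.* A piece determines a circuit with a gate for each pair (node, aspect), wired according to the calls in the bodies. The *inputs* are the aspects at the absent parent of the root and, for a context, at the hole. The *outputs* are the gates at the root and, for a context, at the parent of the hole. Calls move along at most one edge, so a factor interacts with its surroundings only through its inputs and outputs.

The *type* of a piece records whether it is a tree or a context, its action on the states of the domain automaton, and whether its circuit is acyclic. In the acyclic case it also records, for each output:

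- the set of inputs that the output reaches by a path of calls;
- the function from $(\mathbb Z/9)^{\text{inputs}}$ to $\mathbb Z/9$ that it computes.

The number of types is computably bounded. Let $u\equiv v$ mean that $u$ and $v$ have the same type.

We check that $\equiv$ is a congruence. Replace a factor $u$ of a piece by $v\equiv u$. The action on automaton states is unchanged. If $u$ and $v$ are cyclic, so are both enclosing pieces. Otherwise, *contract* the factor: replace its circuit by one gate per output, wired to the inputs that the output reaches and labeled by the integer polynomial it computes. Contraction preserves the existence of cycles, the paths between outputs and inputs of the enclosing piece, and the computed values. The two contracted circuits have the same graph, and their gates agree as functions modulo $9$. So the enclosing pieces have the same type.

Now take an $m$-cube. Its corners are equivalent, so either all lie outside the domain and the value is $0$, or all lie inside. In the second case, contract every slot. This gives one acyclic graph common to all corners. At the corner $\varepsilon$, a gate of slot $i$ computes $G+\varepsilon_iE$, where $G$ and $E$ are integer polynomials and $E$ vanishes as a function modulo $9$. A free gate computes a fixed integer polynomial $G$.

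For an integer vector $a$ and a vector of indeterminates $T$, Taylor expansion gives, coefficientwise,

$$E(a+3T)\equiv E(a)+\sum_j3\,\partial_jE(a)\,T_j\pmod 9.$$

Evaluating at $T=0$ and at the unit vectors shows that $9$ divides $E(a)$ and each $3\,\partial_jE(a)$. Hence there are integer polynomials $E'$ and $G'$, depending on $a$, with

$$E(a+3T)=9E'(T),\qquad G(a+3T)=G(a)+3G'(T).$$

We claim that every gate has a value of the form $a+3Y(3\varepsilon_1,\dots,3\varepsilon_m)$, where $a\in\mathbb Z$ and $Y\in\mathbb Z[\lambda_1,\dots,\lambda_m]$ do not depend on $\varepsilon$. Argue in topological order, writing $\lambda_i=3\varepsilon_i$. If the arguments of a gate in slot $i$ form the vector $a+3Y$, its value is

$$G(a)+3G'(Y)+9\varepsilon_iE'(Y)=G(a)+3\bigl(G'(Y)+\lambda_iE'(Y)\bigr).$$

Free gates are the case $E=0$. This proves the claim.

Thus $f(C_\varepsilon)$ is a fixed integer polynomial in $3\varepsilon_1,\dots,3\varepsilon_m$. The signed sum over $\varepsilon$ annihilates every monomial that omits a variable. A monomial containing all $m$ variables contributes a multiple of $3^m$. ∎

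### 5.3 From Growth to Order

**Lemma 4** (Pumping). *If $f$ is integer-valued and has order at most $d\ge1$, then either $f$ has order at most $d-1$, or $\mathrm{gr}_f(n)=\Omega(n^d)$.*

*Proof.* Let $\equiv$ witness order at most $d$. A *loop* is a triple of contexts $(x,u,y)$ with $xu\equiv x$ and $uy\equiv y$. Let $\approx$ be the equivalence on pieces generated by replacing a factor $xuy$ by $xy$, for loops $(x,u,y)$. It is compatible with replacement of factors.

We show that $\approx$ has finitely many classes. Let $\equiv$ have $K$ classes, and put $J=K^2+2$. Along a downward path in a piece, each node but the last forms a context together with the subterms hanging off the path. The only exception is a node where one of those subterms contains the hole, and there is at most one such node.

Every sufficiently tall piece therefore has a factor $w_1\cdots w_J$ composed of $J$ contexts. Two indices $1\le i<j<J$ give the same pair of $\equiv$-classes for the prefix ending there and the remaining suffix. Then $(w_1\cdots w_i,\ w_{i+1}\cdots w_j,\ w_{j+1}\cdots w_J)$ is a loop, and the piece can be shortened. So each $\approx$-class contains a piece of bounded height, and $\approx$ is a congruence.

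By telescoping in each slot, every $d$-cube for $\approx$ is a signed sum of cubes

$$C[x_1u_1y_1-x_1y_1,\ \dots,\ x_du_dy_d-x_dy_d]$$

built from loops. If $f$ vanishes on all of these, it has order at most $d-1$. Otherwise, fix one with value $b\ne0$. We have

$$C\bigl[(x_iu_i^ny_i-x_iy_i)_{i\le d}\bigr]=\sum_{0\le j_1,\dots,j_d<n}C\bigl[\bigl(x_iu_i^{j_i}(u_iy_i-y_i)\bigr)_{i\le d}\bigr].$$

Each summand is a $d$-cube for $\equiv$, with fillings $u_iy_i\equiv y_i$, in which the factors $x_iu_i^{j_i}$ are free. Since $x_iu_i^{j_i}\equiv x_i$, replacing one such factor by $x_i$ changes the summand by a $(d+1)$-cube, on which $f$ vanishes. Every summand thus has value $b$, and the left side has value $bn^d$.

The left side is a signed sum of $2^d$ trees of size $O(n)$. On one of them, $|f|\ge n^d/2^d$. As $\mathrm{gr}_f$ is nondecreasing, $\mathrm{gr}_f(n)=\Omega(n^d)$. ∎

**Theorem 3** (Growth Gap). *Let $f\ne0$ be computed by a polynomial scheme, and suppose $\mathrm{gr}_f(n)\le2^{o(n)}$. Then $f$ has finite order. If $d$ is its least order, then $\mathrm{gr}_f(n)=\Theta(n^d)$.*

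*Proof.* Take the congruence of Lemma 3 and the constant $\Lambda$ of Lemma 2. On a small $k$-cube, the value of $f$ is a multiple of $3^k$ and has absolute value at most

$$2^k\,\mathrm{gr}_f(\Lambda(k+1)).\tag{1}$$

There is $m\ge1$ such that (1) is less than $3^k$ for all $k\ge m$. So $f$ vanishes on small cubes of dimension at least $m$, and by Lemma 2 on all $m$-cubes.

Let $d$ be the least order of $f$. The lower bound follows from Lemma 4 if $d\ge1$, and from $f\neq0$ if $d=0$.

For the upper bound, take a congruence witnessing order $d$. Let $a_j(n)$ be the maximum of $|f|$ on $j$-cubes with short slots and at most $n$ free nodes. There are finitely many small $j$-cubes, so (B) gives $a_j(n)\le O(1)+n\,a_{j+1}(n)$. Since $a_{d+1}=0$, we obtain $\mathrm{gr}_f(n)=a_0(n)=O(n^d)$. ∎

### 5.4 Proof of Lemma 1

*Existence.* The case $f=0$ is trivial, so assume $f\ne0$. If $\mathrm{gr}_f(n)=o(n)$, then $f$ has order $0$ by Theorem 3. It is constant on the classes of trees of some congruence, and hence finite-state.

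If $\mathrm{gr}_f(n)=o(n^2)$, then $f$ has order at most $1$ for some congruence. Fix a representative $t_q$ for each class $q$ of trees. Given a tree, replace its subtrees by representatives in post-order.

Consider the step at a node with symbol $a$, subtree class $q$, and child classes $q_1,\dots,q_k$. It decreases $f$ by

$$f\bigl(x[a(t_{q_1},\dots,t_{q_k})]\bigr)-f\bigl(x[t_q]\bigr),\tag{2}$$

where $x$ is empty at the root and is otherwise equivalent to the original context of the node. Replacing $x$ by an equivalent context changes (2) by the value of a $2$-cube, which is $0$. So (2) depends only on $a$, the $q_i$, and the class of $x$.

Build an automaton whose state at a node consists of the class of its subtree and the class of its context, with a special context value for the root. Subtree classes are determined bottom-up and context classes then top-down, so there is exactly one accepting run. Give each transition the weight (2), and add $f(t_q)$ at the root. The weights sum to $f$.

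*Computability.* Suppose $\mathrm{gr}_f(n)\le cn^2$, and compute $\Lambda$ for the congruence of Lemma 3. Find $m\ge4$ with $2^mc\Lambda^2(m+1)^2<3^m$. The inequality persists for all larger exponents. By the argument at (1), $f$ vanishes on all $m$-cubes of this congruence.

Let $h$ be computed by a candidate counting automaton. Identify two trees if the automaton can reach the same states on them, and two contexts if they admit runs between the same pairs of states. This is a congruence with a computable bound on its number of classes. In a cube for it, the accepting run on one corner can be modified slot by slot to give the accepting runs on the others. The value at a corner is then a constant plus one term for each slot, so $h$ vanishes on $2$-cubes. Similarly, a finite-state candidate vanishes on $1$-cubes for the congruence that identifies pieces acting identically on its states.

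In either case, $f-h$ vanishes on all cubes of dimension at least $m$ for the intersection of the two congruences. Compute the constant $\Lambda'$ of Lemma 2 for this intersection, and apply that lemma to $0$-cubes. It follows that $f=h$ if and only if they agree on all trees of size at most $\Lambda'm$. We can therefore test candidates of the required kind one after another. By the existence part, one passes. ∎

## 6 Programs with Polynomial Components

We next consider synthesis from a library of nonlinear operations. Evaluation here is bottom-up, and this lets us dispense with the constant in the growth bound.

### 6.1 Fitting Examples with Polynomial Components

**Problem** (Polynomial Component Synthesis). We are given a grammar $\mathcal G$ and finitely many examples. Each example interprets every symbol of arity $j$ as an integer polynomial map $(\mathbb Z^k)^j\to\mathbb Z^k$, designates some coordinates as *outputs*, and imposes a Presburger condition on them. Find a term of $L(\mathcal G)$ that meets all conditions, or report that there is none.

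For instance, consider a turtle that turns through the angle $2\pi/q$. A program denotes a pair (displacement, rotation) over $\mathbb Z[x]/(x^q-1)$. A forward step is $(1,1)$, a turn is $(0,x)$, and sequencing is the quadratic operation

$$(z,h);(z',h')=(z+hz',\,hh').$$

The rotation is always a monomial, so the coefficients of the displacement are at most the program size. Reaching a given point is a linear condition on these coefficients, obtained by reducing modulo the $q$th cyclotomic polynomial.

### 6.2 Decidable Learning for Subquadratic Outputs

**Theorem 4.** *There is an algorithm for polynomial component synthesis that never answers incorrectly, and that terminates whenever the outputs of terms $e\in L(\mathcal G)$ on the given examples are $o(|e|^2)$. It needs no growth bound as input, and the other coordinates are unrestricted.*

*Proof.* Let $f$ be an output coordinate of an example, set to $0$ outside $L(\mathcal G)$. A polynomial scheme computes $f$, so under the growth assumption $f$ is additive by Lemma 1.

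We certify that a counting automaton $h$ computes $f$ using algebraic invariants, as in Seidl et al. [2018]. Extend the bottom-up evaluation with indicator coordinates for the states of a deterministic automaton for $L(\mathcal G)$. For each state of $h$, also add the number of runs reaching it and their total weight. All updates are polynomial, and $f-h$ is a polynomial $p$ in the resulting vector.

A *certificate* is a complex algebraic set $V$, given by finitely many rational polynomials, that is closed under all the operations (including constants) and on which $p$ vanishes. Certificates can be checked in the decidable first-order theory of $\mathbb C$, and a certificate implies $f=h$. Conversely, if $f=h$, the Zariski closure of the reachable vectors is a certificate. It is defined over $\mathbb Q$ because those vectors are rational. It is closed under the operations because polynomial maps are Zariski-continuous and the closure of a product is the product of the closures.

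For each output, search for a pair $(h,V)$. Once all are found, label the trees of $L(\mathcal G)$ with the accepting runs of these automata. The outputs are then linear in the symbol counts, so Facts 2 and 3 decide the instance. Enumeration finds a solution if there is one. ∎

## 7 Limits of the Meta-Theorem

The growth bound cannot be relaxed to $O(n^2)$, the barrier rule cannot be dropped, and the arithmetic cannot be extended by $\max$.

**Theorem 5.**

1. *Some language with an $n^2$-bounded evaluator has undecidable learning, even with only positive examples and no grammar restriction.*
2. *If numeric calls may cross barriers, or if numeric bodies may use $\max$, then some language with an $n$-bounded evaluator has undecidable learning.*

*Proof.* (1) Every recursively enumerable set is Diophantine [Matiyasevich 1993]. Take an equation defining an undecidable set, move terms so that all coefficients are nonnegative, and name each subterm by an unknown. This gives a fixed system in unknowns $z_1,\dots,z_k\in\mathbb N$, consisting of affine equations and equations $z_az_b=z_c$. Given $N$, it is undecidable whether the system has a solution with $z_1=N$.

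Consider the expressions $s_1\times s_2=s_3$, where

$$s_j::=x_{j,0}\mid s_j+x_{j,i}\qquad(1\le i\le k).$$

A structure assigns integers to the variables. The evident evaluator, with barrier $=$, is $n^2$-bounded.

An expression determines vectors $n_1,n_2,n_3\in\mathbb N^k$, where $n_{j,i}$ counts the occurrences of $x_{j,i}$, and all triples of vectors arise. For any integer affine forms $A_1,A_2,A_3$, there is a structure in which the expression holds exactly when

$$A_1(n_1)\,A_2(n_2)=A_3(n_3).$$

Positive examples can thus impose $n_{1,i}\cdot1=n_{3,i}$ and $1\cdot n_{2,i}=n_{3,i}$, which force the three vectors to equal one vector $z$. Further examples impose each $z_az_b=z_c$, and each affine equation in the form $0\cdot0=A_3(z)$. These include $z_1=N$. The instance is solvable exactly when the system is.

(2) Let the structures be two-counter machines, whose halting problem from zero counters is undecidable [Minsky 1967]. Let $\mathit{step}^n(\mathit{start})$ be true when the machine halts within $n$ steps. Learning from one positive example is then the halting problem.

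If numbers may cross barriers, make $\mathit{step}$ a barrier. Keep the machine state in Boolean aspects and the counters in numeric aspects, and perform zero tests by comparisons. If instead $\max$ is available, encode the state by aspects with values in $\{0,1\}$, and use $\max(0,1-z)$ as the zero indicator of a counter $z$. A machine step is then polynomial in these quantities. In both cases, all numbers have absolute value at most $n+1$ under every oracle. ∎

## 8 Related Work

*Expression Learning and Program Synthesis.* The closest work is the meta-theorem of Krogmeier and Madhusudan [2023], which grew out of their results on finite-variable logics [2022]. Aspects, and the idea of proving decidability by writing an evaluator, are theirs. Their later meta-theorems for synthesizing domain-specific languages [2025] also assume semantics computable by tree automata.

*Decidability with Arithmetic.* Hu et al. [2020] alternate between computing semilinear sets and saturating a finite set of truth vectors. Step 4 of our proof follows that idea, and Theorem 2 could also be approached by adapting their method. The new ingredient is Lemma 1, which derives semilinearity from growth alone. Automata with Presburger conditions on counts go back to Klaedtke and Rueß [2003]. Blondin et al. [2021] decide reachability in affine integer vector addition systems whose matrices generate a finite monoid. These systems have linear growth, so Theorem 4 includes their decidability, though not their complexity bounds.

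*Growth of Weighted Automata.* Schützenberger [1962] and Colcombet et al. [2023] describe the integer-weighted word automata of polynomial growth and relate the degree of growth to counting. The latter also obtain effective translations by enumerating candidates and testing equivalence, as we do. Gallot et al. [2026] give an effective polynomial-versus-exponential dichotomy for tree automata weighted over $\mathbb N$. These models are linear in each subtree. Theorem 3 allows trees, negative values, arbitrary polynomial updates, and two-way recursion together, and we know of no earlier result in that generality.

*Finite Differences and Polynomial Recursion.* Playing the divisibility of high differences against their size is the method of Hall [1971] and Ruzsa [1971] for congruence-preserving sequences. Pin and Silva [2014] develop difference expansions for functions on words. Substitutions of the form $a+pT$ are standard in $p$-adic dynamics [Bell 2006]. Polynomial schemes are essentially attribute grammars over $\mathbb Z$, and the dependency summaries in Lemma 3 come from Knuth [1968]. The invariants in Theorem 4 follow Seidl et al. [2018] and Benedikt et al. [2017]. Those works decide whether an output is zero on *all* inputs, whereas learning asks for *some* input with prescribed outputs.

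## 9 Conclusion

Decidable learning does not require the consistent expressions to form a regular set. It suffices to write an evaluator with integer arithmetic and to bound the numbers it compares by a subquadratic function. Sublinear bounds give the finite-aspect checkable languages, and quadratic bounds admit undecidability. We leave open the complexity of the procedure, and whether two-way evaluators, like the bottom-up ones of Theorem 4, can be handled without a computable constant in the growth bound.
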